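\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\D}{\mathcal D}
\allowdisplaybreaks

\title{On the shallow water equations with momentum diffusion: Finite-time drying and non-existence of global weak solutions at arbitrarily small Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One of the standard ways to add viscosity to the shallow water equations is to put the term $\nu\Delta(hu)$ in the momentum balance. For the closure $\operatorname{div}(h\nabla u)$, smooth one-dimensional and radial flows of any size are known to be global. For $\nu\Delta(hu)$, the corresponding question has remained open. We answer it in the negative. If a smooth radial flow of positive depth is perturbed by a jet of width $L$ and non-zero impulse, however weak, then for small $L$ the strong solution runs dry at a time comparable to $L^2$. Moreover, no radial weak solution exists beyond a time of this order, even if vacuum is allowed and no energy inequality is imposed. In one dimension this excludes all finite-energy weak solutions. The results hold in an interval and in an annulus of any dimension, for every pressure $Ah^\gamma$ with $\gamma\ge1$. The proof rests on an exact quadratic conservation law for the potentials of the momentum and of the effective momentum.
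\end{abstract}

\section{Introduction}

This paper concerns the global solvability of the viscous shallow water system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&h_t+\dv(hu)=0,\\
&(hu)_t+\dv(hu\otimes u)+\nabla P(h)=\nu\Delta(hu).
\end{aligned}
\right.
\end{equation}
Here $h\ge0$ is the depth, $u$ is the velocity, $hu$ is the discharge, and $\nu>0$ is a constant. The pressure is
\[
P(h)=Ah^\gamma,\qquad A\ge0,\quad\gamma\ge1.
\]
Shallow water corresponds to dimension $N=2$ and $P=gh^2/2$. For general $N$ and $\gamma$, \eqref{sys} describes an isentropic gas whose momentum diffuses linearly.

Several viscous terms are in use for shallow water; see Gent \cite{Gent}, Gilbert, Riedinger and Thuburn \cite{GRT}, and the survey of Bresch \cite{Bresch}. The one in \eqref{sys} appears in the work of Bernardi and Pironneau \cite{BP} on flows at low Reynolds number. It is neither Galilean invariant nor compatible with the energy, but it is linear in the conserved variables and is therefore convenient in computations. A recent example is the discontinuous Galerkin method of Zhang, Xia and Qian \cite{ZXQ} for the rotating version of \eqref{sys}, where a positive lower bound for the depth is assumed.

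When viscosity acts on the velocity, there is a substantial large-data theory. For constant viscosity in one dimension, Kazhikhov and Shelukhin \cite{KS} obtained global smooth solutions, and Hoff and Smoller \cite{HS} showed that weak solutions do not develop vacuum. For the term $\nu(hu_x)_x$, global regularity is proved in Haspot \cite{Haspot} and in Constantin, Drivas, Nguyen and Pasqualotto \cite{CDNP}. In higher dimensions, global weak solutions with viscosity proportional to $h$ were constructed by Bresch and Desjardins \cite{BD} in the presence of drag, and by Vasseur and Yu \cite{VY} and Li and Xin \cite{LX} without it. Large radial shallow water flows were recently shown to be globally smooth by Huang, Meng and Zhang \cite{HMZ1}. This was extended to flows with swirl by Huang, Lei and Meng \cite{HLM} and to Marche's model by Li \cite{Li}. For the term $\nu h\Delta u$, Orenga \cite{Orenga} obtained global weak solutions for small data. In the opposite direction, Xin \cite{Xin} proved blow-up for compactly supported densities, and \cite{Cav} constructs central cavitation for three-dimensional radial flows with certain density-dependent viscosities.

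System \eqref{sys} is also close to a globally regular one. If $\nu\Delta h$ is added to the right-hand side of the mass equation, one obtains the effective-velocity form of the quantum Navier--Stokes equations \cite{Jungel}. Huang, Meng and Zhang \cite{HMZ2} proved that the latter have global strong solutions on $\mathbb T^2$ for data of any size.

None of these results applies to \eqref{sys}. As far as we know, it has not been decided, even for $N=1$, whether smooth data of positive depth always generate a global smooth solution, or at least a global weak one. We show that both statements are false.

Let $\Omega=(1,3)$ if $N=1$, and $\Omega=\{x\in\mathbb R^N:1<|x|<3\}$ if $N\ge2$. We impose the no-slip condition
\begin{equation}\label{bc}
hu=0\qquad\text{on }\partial\Omega.
\end{equation}
Put $I=(1,3)$, $k=N-1$ and $\D f=r^{-k}(r^kf)_r$. For radial flows, $h=h(r,t)$ and $hu=m(r,t)x/|x|$ with $r=|x|$, system \eqref{sys} reads
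\begin{equation}\label{rad}
\left\{
\begin{aligned}
&h_t+\D m=0,\\
&m_t+\D S+P(h)_r=\nu(\D m)_r,\qquad S=m^2/h.
\end{aligned}
\right.
\end{equation}
Every flow has this form when $N=1$. We fix a background state
\[
h_0,\ \bar m\in C^\infty(\bar I),\qquad h_0>0,\qquad \bar m(1)=\bar m(3)=0,
\]
and add to it a jet of width $L\in(0,1/2)$:
\begin{equation}\label{data}
h(r,0)=h_0(r),\qquad m(r,0)=m_0(r):=\bar m(r)+\frac1L V\Big(\frac{r-2}{L}\Big).
\end{equation}

\begin{assumption}[Profile of the jet]\label{ass}
The function $V\in C_c^\infty(-1,1)$ satisfies at least one of the conditions
\[
\text{\rm(a)}\quad\int_{-1}^1V\,dy\ne0,
\qquad\qquad
\text{\rm(b)}\quad\max_{-1\le y\le1}\int_y^1V\,dy'>\nu h_0(2).
\]
\end{assumption}

\begin{definition}\label{weak}
A \emph{radial weak solution} on $[0,T]$ is a measurable pair $(h,m)$ with $h\ge0$ and $m=0$ a.e.\ on $\{h=0\}$ that has the following properties. With $S=m^2/h$ on $\{h>0\}$ and $S=0$ elsewhere,
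\[
h^\gamma+S\in L^1(I\times(0,T)),\qquad m\in L^\infty(0,T;L^1(I)).
\]
For all $\varphi\in C_c^\infty(\bar I\times[0,T))$ and $\psi\in C_c^\infty(I\times[0,T))$,
\begin{align}
&\int_0^T\!\!\int_I(h\varphi_t+m\varphi_r)\,r^kdr\,dt+\int_Ih_0\varphi(\cdot,0)\,r^kdr=0,\label{w1}\\
&\int_0^T\!\!\int_I\big(m\psi_t+S\psi_r+P(h)\D\psi+\nu m(\D\psi)_r\big)\,r^kdr\,dt+\int_Im_0\psi(\cdot,0)\,r^kdr=0.\label{w2}
\end{align}
\end{definition}

This class contains every radial distributional solution with no flux through the boundary and with $h^\gamma+h|u|^2\in L^\infty(0,T;L^1)$. Our first result is the following.

\begin{theorem}\label{thm1}
Let $N\ge1$ and let Assumption \ref{ass} hold. There are $L_0,C_0>0$, depending only on $N,\nu,A,\gamma,h_0,\bar m$ and $V$, with the following property. If $0<L\le L_0$ and the problem \eqref{sys}, \eqref{bc}, \eqref{data} has a radial weak solution on $[0,T]$, then
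\[
T\le C_0L^2.
\]
\end{theorem}

The second result identifies the singularity. Fix $p>N+2$. A \emph{strong solution} on $[0,T]$ is a solution of \eqref{sys}, \eqref{bc}, not assumed to be symmetric, with $\min h>0$ and
\[
\left\{
\begin{aligned}
&h\in W^{1,p}(0,T;W^{1,p}(\Omega)),\\
&hu\in\mathbb E_T:=L^p(0,T;W^{2,p}\cap W_0^{1,p}(\Omega))\cap W^{1,p}(0,T;L^p(\Omega)).
\end{aligned}
\right.
\]

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, there are $c_0,K>0$, independent of $L\le L_0$, such that the unique maximal strong solution has a lifespan $T^*$ satisfying
\[
c_0L^2\le T^*\le C_0L^2,
\]
and
\[
\sup_{\Omega\times[0,T^*)}h\le K,\qquad \liminf_{t\to T^*}\ \min_{\overline\Omega}h(\cdot,t)=0.
\]
\end{theorem}

\begin{remark}
Take $h_0\equiv1$ and $\bar m=0$. The Reynolds number $\nu^{-1}\int_I|u_0|\,dr=\nu^{-1}\|V\|_{L^1}$ does not depend on $L$, and condition {\rm(a)} allows it to be arbitrarily small. More generally, every smooth radial datum is an $L^1$ limit of smooth data whose solutions run dry at times tending to zero. These perturbations are not small in the energy norm.
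\end{remark}

\begin{remark}
Take $N=1$, $h_0\equiv1$ and $\bar m=0$. Extend $h$ evenly and $m$ oddly across $r=1$ and $r=3$. This gives a plane-symmetric strong solution on the torus $(\mathbb R/4\mathbb Z)^n$ for any $n\ge1$. Hence finite-time drying from smooth data of uniform depth also occurs for the periodic problem in every dimension.
\end{remark}

\begin{remark}
For $N\ge2$, Theorem \ref{thm1} does not exclude weak solutions that break the radial symmetry. We also do not treat the full ball, where the pressure at the center would have to be controlled.
\end{remark}

Section \ref{s2} rewrites the system in terms of two potentials and explains the argument. Section \ref{s3} contains the estimates, and Section \ref{s4} deduces the two theorems from them.

\section{Notations, Reformulation, and Outline of the Proof}\label{s2}

\subsection{Notations}

Replacing $(h,m)(r,t)$ by $(h,m/\nu)(r,t/\nu)$ changes $A$ into $A/\nu^2$ and $(\bar m,V)$ into $(\bar m,V)/\nu$. We therefore assume from now on that $\nu=1$.

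We write $s_+=\max\{s,0\}$ and $P=P(h)$. Lebesgue norms on $I$ are taken with respect to $dr$; note that $1\le r^k\le3^k$ on $I$. The letter $C$ stands for constants that depend only on $N,A,\gamma,h_0,\bar m$ and $V$. They never depend on $L$, on $T$, or on the solution. We set
\begin{equation}\label{const}
\begin{gathered}
b=\tfrac12\min h_0,\qquad M=\|\bar m\|_{L^1}+\|V\|_{L^1}+\|h_0\|_{L^\infty},\\
K=3^k(M+1),\qquad T_0=\frac1{1+P(K)}.
\end{gathered}
\end{equation}
The mean discharge near the jet is
\begin{equation}\label{mu}
\mu(t)=\frac1{4L}\int_{2-2L}^{2+2L}|m(r,t)|\,dr.
\end{equation}

\subsection{Reformulation}

We use the effective velocity $v=u+\nabla\log h$, which goes back to Kanel' \cite{Kanel} in one dimension and to Bresch and Desjardins \cite{BD} in higher dimensions. The radial component of $hv$ is $m+h_r$. Differentiating the first equation of \eqref{rad} and adding the second cancels the viscous term:
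\[
(m+h_r)_t+\Sigma_r=0,\qquad \Sigma:=S+P+R,\qquad R(r,t):=k\int_1^r\frac{S(\varrho,t)}{\varrho}\,d\varrho.
\]
Following the classical one-dimensional theory \cite{KS}, we integrate in space. For a weak solution, define
\begin{equation}\label{zw}
z_0(r)=-\int_1^rm_0\,d\varrho,\qquad w_0=z_0-h_0,\qquad w=w_0+\int_0^t\Sigma\,ds,\qquad z=w+h.
\end{equation}
Lemma \ref{lem1} below shows that $z_r=-m$. Thus $-z$ and $-w$ are potentials of the momentum and of the effective momentum, and \eqref{rad} takes the form
\begin{equation}\label{ref}
z_t-\D z_r=\Sigma,\qquad w_t=\Sigma,\qquad h=z-w,\qquad \Sigma\ge0.
\end{equation}
We also put
\[
\sigma(r,t)=\int_0^tS(r,s)\,ds,\qquad \theta(r,t)=\int_0^tR(r,s)\,ds=k\int_1^r\frac{\sigma(\varrho,t)}{\varrho}\,d\varrho.
\]

\subsection{Outline of the Proof}

The argument is easiest to see for $k=0$ and $P=0$, when $\Sigma=z_r^2/(z-w)$.

\begin{itemize}
\item \textbf{Upper bound for the discharge.} The function $z$ obeys a maximum principle, while $w$ increases in time and stays below $z$. Hence $\int_0^tS\,ds$ is bounded at each point, and so is $\int_0^tm^2\,ds$.

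\item \textbf{A conservation law.} Since $(z-w)\Sigma=z_r^2$, system \eqref{ref} gives
\[
(z^2-w^2)_t=(z^2)_{rr}.
\]
As $w$ is monotone in time, this law is coercive on each side of the jet. There $z$ can depart from its initial value only through the flux across the jet.

\item \textbf{Lower bound for the discharge.} Under condition (a), the initial values of $z$ on the two sides differ. The upper bound prevents $z$ from keeping a jump, so the flux cannot be small. Quantitatively, $\int_0^\tau\mu\,dt\gtrsim\sqrt\tau$ for $L^2\ll\tau\ll1$. Condition (b) leads to the same bound.

\item \textbf{Contradiction.} By Hardy's inequality, $\int_0^T\mu^2\,dt\gtrsim\log(T/L^2)$. This is compatible with the upper bound only if $T\lesssim L^2$.
\end{itemize}

No lower bound for $h$ enters these steps, which is why they apply to weak solutions. The pressure and the curvature term $R$ are of lower order on a layer of width $\tau^{1/3}$ around the jet.

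\section{A priori estimates}\label{s3}

In Sections \ref{s31}--\ref{s33}, $(h,m)$ is a radial weak solution on $[0,T]$ with data \eqref{data}.

\subsection{Preliminaries}\label{s31}

\begin{lemma}\label{lem1}
We have $\int_Ih(t)\,r^kdr=\int_Ih_0\,r^kdr$ for a.e.\ $t$, and $z_r=-m$ in the sense of distributions. Moreover,
\[
h,\ w,\ z\in L^\infty(I\times(0,T)),\qquad z\in L^2(0,T;H^1(I)).
\]
\end{lemma}

\begin{proof}
Conservation of mass is \eqref{w1} with $\varphi=\varphi(t)$. Next let $\psi\in C_c^\infty(I\times[0,T))$. Since $R_r=kS/r$,
\[
\int_I\Sigma\,\D\psi\,r^kdr=\int_I(S\psi_r+P\,\D\psi)\,r^kdr\qquad\text{for a.e. }t.
\]
Subtract \eqref{w1} with $\varphi=\D\psi$ from \eqref{w2}, and use $\Sigma=w_t$. The result is
\[
\int_0^T\!\!\int_I(m\psi_t-z\,\D\psi_t)\,r^kdr\,dt+\int_I(m_0\psi-z_0\D\psi)(\cdot,0)\,r^kdr=0.
\]
The second integral vanishes because $z_0'=-m_0$. Every function in $C_c^\infty(I\times(0,T))$ is of the form $\psi_t$, so $z_r=-m$.

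Since $\Sigma\in L^1(I\times(0,T))$ and mass is conserved, $z\in L^\infty(0,T;L^1)$. Its derivative $z_r=-m$ lies in the same space, so $z$ is bounded. The inequalities $w_0\le w\le z$ then show that $w$ and $h$ are bounded. Finally, $z_r^2=hS$ is integrable.
\end{proof}

The next lemma justifies the chain rule at this level of regularity.

\begin{lemma}\label{lem2}
Let $c\in W^{1,1}(0,T)$, and put $f=z-c(t)$ and $g=w-c(t)$, with initial values $f_0=z_0-c(0)$ and $g_0=w_0-c(0)$. Let $\eta(s)=s^2/2$ or $\eta(s)=s_+^2/2$, and let $\chi$ be Lipschitz on $\bar I$. Then, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{chain}
\begin{aligned}
\int_I\chi\big(\eta(f)-\eta(g)\big)(t)\,r^kdr
&=\int_I\chi\big(\eta(f_0)-\eta(g_0)\big)\,r^kdr\\
&\quad+\int_0^t\!\!\int_I\Big\{m\big(\chi\eta'(f)\big)_r+\chi\big(\eta'(f)-\eta'(g)\big)(\Sigma-c')\Big\}\,r^kdr\,ds.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
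Extend $h,f,g$ to $t<0$ by their initial values, and extend $m$ and $\Sigma-c'$ by zero. For $\delta>0$ write $F^\delta(t)=\delta^{-1}\int_{t-\delta}^tF\,ds$. Then $\partial_tg^\delta=(\Sigma-c')^\delta$. By \eqref{w1} and $m\in L^2$, for a.e.\ $t$ we have
\[
\int_I\partial_th^\delta\,\varphi\,r^kdr=\int_Im^\delta\varphi_r\,r^kdr\qquad\text{for all }\varphi\in H^1(I).
\]
Since $f^\delta=g^\delta+h^\delta$,
\[
\partial_t\big(\eta(f^\delta)-\eta(g^\delta)\big)=\eta'(f^\delta)\,\partial_th^\delta+\big(\eta'(f^\delta)-\eta'(g^\delta)\big)(\Sigma-c')^\delta.
\]
Multiplying by $\chi r^k$ and integrating gives \eqref{chain} for the averaged functions, with the same initial values.

Now let $\delta\to0$. We have $m^\delta\to m$ in $L^2$ and $f^\delta\to f$ in $L^2(0,T;H^1)$. Hence $\eta'(f^\delta)\to\eta'(f)$ in $L^2(0,T;H^1)$ as well. The factor $\eta'(f^\delta)-\eta'(g^\delta)$ is bounded and converges in measure, while $(\Sigma-c')^\delta$ converges in $L^1$. The left-hand side converges in $L^1(0,T)$. This proves \eqref{chain}.
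\end{proof}

\subsection{Upper bounds for the depth and the discharge}\label{s32}

\begin{proposition}\label{prop1}
Let $T'=\min\{T,T_0\}$. Almost everywhere in $I\times(0,T')$,
\begin{equation}\label{up}
h\le K,\qquad -K\le w\le z\le K,\qquad \sigma\le K,\qquad\theta\le K.
\end{equation}
Consequently, for $t\le T'$ and a.e.\ $r$,
\begin{equation}\label{key}
\int_0^tm(r,s)^2\,ds\le K\sigma(r,t)\le K^2,
\qquad\text{and}\qquad
\int_0^{T'}\mu^2\,dt\le K^2.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: A maximum principle.} Set
\[
\Pi(t)=\int_0^t\|P(h(s))\|_{L^\infty}\,ds,\qquad\Theta(t)=\theta(3,t),\qquad c(t)=\max z_0+\Pi(t)+\Theta(t).
\]
By Lemma \ref{lem1}, $c\in W^{1,1}(0,T)$. Since $R$ is nondecreasing in $r$, we have $\Sigma-c'\le S$. Apply Lemma \ref{lem2} with $\eta(s)=s_+^2/2$ and $\chi=1$. The initial term is zero, and
\[
m(f_+)_r=-m^2\mathbf 1_{\{f>0\}},\qquad 0\le f_+-g_+\le h\mathbf 1_{\{f>0\}}.
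\]
As $hS=m^2$, the last integrand in \eqref{chain} is nonpositive. Since $f\ge g$, it follows that $f_+=g_+$ a.e.

Thus $h=0$, and hence $m=0$, a.e.\ on $\{f>0\}$. For a.e.\ $t$, the function $f_+(\cdot,t)$ therefore has zero derivative and is constant. A positive constant would give $h(\cdot,t)=0$, contrary to conservation of mass. Hence
\begin{equation}\label{mp}
w\le z\le\max z_0+\Pi+\Theta\qquad\text{a.e.}
\end{equation}

\textbf{Step 2: The curvature term.} Put $B(t)=\max z_0-\min w_0+\Pi(t)$, so that $B\le M+\Pi$. Since $w\ge w_0+\sigma+\theta$, \eqref{mp} gives
\[
\sigma\le Y:=B+\Theta-\theta.
\]
Now $Y_r=-k\sigma/r$, so $(r^kY)_r=kr^{k-1}(Y-\sigma)\ge0$. Comparing the values at $r=1$ and $r=3$, we obtain $B+\Theta\le3^kB$. From \eqref{mp} and $w\ge\min w_0$ we also have $h\le B+\Theta$. Therefore
\begin{equation}\label{bd}
\max\{h,\sigma,\theta\}\le B+\Theta\le3^k(M+\Pi).
\end{equation}

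\textbf{Step 3: The pressure.} As long as $\Pi\le1$, \eqref{bd} gives $h\le K$ and hence $\Pi(t)\le tP(K)$. Since $\Pi$ is continuous and $T_0P(K)<1$, we conclude that $\Pi<1$ on $[0,T']$. This proves the bounds for $h$, $\sigma$ and $\theta$. Moreover $-M\le\min w_0<0$, so $w\ge-K$, and $z\le\min w_0+B+\Theta\le K$ by \eqref{mp}.

The first part of \eqref{key} follows from $m^2=hS$. The second follows from the first by the Cauchy--Schwarz inequality in \eqref{mu}.
\end{proof}

\subsection{Lower bound for the discharge}\label{s33}

Let
\[
\bar z(r)=-\int_1^r\bar m\,d\varrho,\qquad c_-=\bar z(2),\qquad c_+=\bar z(2)-\int_{-1}^1V\,dy.
\]
These constants approximate $z_0$ on the two sides of the jet:
\begin{equation}\label{sides}
z_0(r)-c_\pm=\bar z(r)-\bar z(2)\qquad\text{when }\pm(r-2)\ge L.
\end{equation}
Put $\ell_0=\min\{1/2,\ b/(1+\|\bar m\|_{L^\infty})\}$.

\begin{proposition}\label{prop2}
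Let $0<\tau\le\min\{T,T_0\}$ and $\ell=\tau^{1/3}$, and suppose that $8L\le\ell\le\ell_0$. Define
\[
f^\pm(r,t)=z(r,t)-c_\pm-\theta(2-\ell,t).
\]
Then
\begin{equation}\label{trace}
\int_0^\tau f^\pm(2\pm2L,t)^2\,dt\le C\sqrt\tau\,E,\qquad E:=\int_0^\tau\mu\,dt+\tau^{2/3}.
\end{equation}
Moreover, for a.e.\ $t<\tau$,
\begin{equation}\label{obst}
f^\pm(r,t)\ge w_0(r)-c_\pm\qquad\text{whenever }|r-2|<\ell.
\end{equation}
\end{proposition}

\begin{proof}
We treat the sign $+$. The other case is identical after reflecting the cut-off functions about $r=2$. Let $c(t)=c_++\theta(2-\ell,t)$, $f=f^+=z-c$ and $g=w-c$. By \eqref{up}, $|f|+|g|\le C$.

On $J=(2-\ell,2+\ell)$ we have
\[
\Sigma-c'=S+P+\widehat R,\qquad \widehat R=k\int_{2-\ell}^r\frac S\varrho\,d\varrho\ge0,\qquad\int_0^\tau\widehat R\,dt\le2kK\ell.
\]
In particular,
\begin{equation}\label{order}
f\ge g\ge g_0+\sigma\qquad\text{a.e. in }J\times(0,\tau).
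\end{equation}
Since $f(\cdot,t)$ is continuous for a.e.\ $t$, this proves \eqref{obst}.

\textbf{Step 1: Coercivity.} On $J_+=(2+L,2+\ell)$, \eqref{sides} gives $|f_0|\le\|\bar m\|_{L^\infty}\ell\le b$. Hence $g_0=f_0-h_0\le-b$ there. We claim that
\begin{equation}\label{coer}
f^2+\sigma\le Cq\quad\text{a.e. in }J_+\times(0,\tau),\qquad q:=f^2-g^2+g_0^2.
\end{equation}
Where $g\le0$, \eqref{order} gives
\[
g_0^2-g^2=(g-g_0)(|g_0|+|g|)\ge b\sigma,
\]
so $q\ge f^2+b\sigma$. Where $g>0$, we have $f^2\ge g^2$, so $q\ge b^2$, while $f$ and $\sigma$ are bounded. This proves \eqref{coer}.

\textbf{Step 2: The localized conservation law.} Let $\chi_1$ vanish for $r\le2+L$, equal $1$ for $r\ge2+2L$, and be affine in between. Let $\chi_2$ be smooth, with $0\le\chi_2\le1$, equal to $1$ for $r\le2+\ell/2$ and to $0$ for $r\ge2+\ell$, and such that $\ell|\chi_2'|+\ell^2|\chi_2''|\le C$. Put $\chi=\chi_1\chi_2$. Since $2L\le\ell/4$, we have $\chi'=\chi_1'+\chi_2'$.

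Apply Lemma \ref{lem2} with $\eta(s)=s^2/2$. The terms $\chi mf_r=-\chi m^2$ and $\chi hS=\chi m^2$ cancel, which leaves
\[
\int_I\chi q(t)\,r^kdr=\int_I\chi f_0^2\,r^kdr+2\int_0^t\!\!\int_I\big\{(\chi_1'+\chi_2')\,mf+\chi h(P+\widehat R)\big\}\,r^kdr\,ds.
\]
The initial term is at most $C\ell^3$. The term containing $\chi_1'$ is at most $C\int_0^\tau\mu\,dt$. Since $2mf=-(f^2)_r$,
\[
2\int_I\chi_2'\,mf\,r^kdr=\int_I(\chi_2'r^k)_r\,f^2\,dr\le\frac C\ell.
\]
The terms containing $P$ and $\widehat R$ are at most $C\tau\ell$ and $C\ell^2$, respectively. Because $\ell=\tau^{1/3}\le1$, we arrive at
\[
\int_I\chi q(t)\,r^kdr\le CE\qquad\text{for a.e. }t<\tau.
\]
Let $J'=(2+2L,2+\ell/2)$, where $\chi=1$. By \eqref{coer}, \eqref{key} and the monotonicity of $\sigma$ in time,
\begin{equation}\label{energy}
\operatorname*{ess\,sup}_{t<\tau}\|f(t)\|_{L^2(J')}^2+\int_0^\tau\|m(t)\|_{L^2(J')}^2\,dt\le CE.
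\end{equation}

\textbf{Step 3: The trace.} As $|J'|\ge\ell/4$ and $f_r=-m$,
\[
f(2+2L,t)^2\le\frac4\ell\|f(t)\|_{L^2(J')}^2+2\|f(t)\|_{L^2(J')}\|m(t)\|_{L^2(J')}.
\]
Integrating in time and using \eqref{energy} bounds the left-hand side of \eqref{trace} by $CE(\tau/\ell+\sqrt\tau)$. Since $\tau/\ell=\tau^{2/3}\le\sqrt\tau$, \eqref{trace} follows.
\end{proof}

We now bring in Assumption \ref{ass}.

\begin{proposition}\label{prop3}
There are $C_1\ge1$, $T_1\in(0,T_0]$ and $L_1>0$, independent of $L$ and of the solution, such that for $L\le L_1$,
\begin{equation}\label{low}
\int_0^\tau\mu\,dt\ge\frac{\sqrt\tau}{2C_1}\qquad\text{whenever }4C_1L^2\le\tau\le\min\{T,T_1\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $L\le8^{-3}$ and $L^2\le\tau\le\min\{T,T_0,\ell_0^3\}$. Then $8L\le\tau^{1/3}\le\ell_0$, so Proposition \ref{prop2} applies. For a.e.\ $t$, the oscillation of $z(\cdot,t)$ on $[2-2L,2+2L]$ is at most $4L\mu(t)$. We claim that there is $d>0$, independent of $L$, such that for small $L$ and a.e.\ $t<\tau$,
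\begin{equation}\label{gap}
d\le|f^+(2+2L,t)|+|f^-(2-2L,t)|+4L\mu(t).
\end{equation}

Under condition (a), take $d=|\int_{-1}^1V\,dy|$. Then \eqref{gap} follows from
\[
f^+(2+2L,t)-f^-(2-2L,t)=z(2+2L,t)-z(2-2L,t)+\int_{-1}^1V\,dy.
\]
Under condition (b), choose $y_*$ with $2d:=\int_{y_*}^1V\,dy-h_0(2)>0$, and put $r_*=2+Ly_*$. By \eqref{obst},
\[
f^+(r_*,t)\ge w_0(r_*)-c_+=\bar z(r_*)-\bar z(2)+\int_{y_*}^1V\,dy-h_0(r_*)\ge2d-CL.
\]
The right-hand side is at least $d$ for small $L$, and \eqref{gap} follows again.

Square \eqref{gap} and integrate over $(0,\tau)$. By \eqref{trace} and \eqref{key}, $d^2\tau\le C(\sqrt\tau\,E+L^2)$. Thus, for some $C_1\ge1$,
\[
\sqrt\tau\le C_1\Big(\int_0^\tau\mu\,dt+\tau^{2/3}+\frac{L^2}{\sqrt\tau}\Big).
\]
Choose $T_1=\min\{T_0,\ell_0^3,(4C_1)^{-6}\}$. For $4C_1L^2\le\tau\le T_1$, each of the last two terms contributes at most $\sqrt\tau/4$. This gives \eqref{low}.
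\end{proof}

\subsection{Higher-order estimates}\label{s34}

It remains to show that a strong solution can break down only by drying. We write $\mathbf m=hu$ and use maximal regularity for the heat equation \cite[Chapter IV, Theorem 9.1]{LSU} in the following form. Let $F\in L^p(\Omega\times(0,T))$, and let $\mathbf m_0\in W^{2-2/p,p}(\Omega)$ vanish on $\partial\Omega$. Then the solution of $\mathbf m_t-\Delta\mathbf m=F$ with these initial and boundary values satisfies
\begin{equation}\label{mr}
\|\mathbf m\|_{\mathbb E_T}+\sup_{t\le T}\|\mathbf m(t)\|_{W^{2-2/p,p}}\le C\big(\|\mathbf m_0\|_{W^{2-2/p,p}}+\|F\|_{L^p}\big).
\end{equation}
The constant depends on $p$ and $\Omega$, and is uniform for bounded $T$. Since $p>N+2$, $W^{2-2/p,p}(\Omega)\subset C^1(\overline\Omega)$.

\begin{lemma}\label{lem3}
The problem \eqref{sys}, \eqref{bc}, \eqref{data} has a unique maximal strong solution on an interval $[0,T^*)$, and this solution is radial. If $T^*<\infty$, then $h+h^{-1}+|\mathbf m|$ is unbounded on $\Omega\times[0,T^*)$.
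\end{lemma}

\begin{proof}
Given $\mathbf m\in\mathbb E_T$ with the prescribed initial value, put
\[
h=h_0-\int_0^t\dv\mathbf m\,ds,\qquad F(\mathbf m)=-\dv(\mathbf m\otimes\mathbf m/h)-\nabla P(h).
\]
Then $\sup_t\|h-h_0\|_{W^{1,p}}\le CT^{1-1/p}\|\mathbf m\|_{\mathbb E_T}$. Since $W^{1,p}(\Omega)$ is an algebra, for small $T$ the map $F$ is bounded and Lipschitz from a fixed ball of $\mathbb E_T$ into $L^\infty(0,T;L^p)$. As a map into $L^p(\Omega\times(0,T))$, its bound and its Lipschitz constant are therefore $O(T^{1/p})$.

By \eqref{mr}, the contraction principle gives a unique local solution. Its existence time depends only on $\min h_0$, $\|h_0\|_{W^{1,p}}$ and $\|\mathbf m_0\|_{W^{2-2/p,p}}$. For $N\ge2$, uniqueness and invariance under $O(N)$ imply that it is radial.

Suppose that $T^*<\infty$ and that $h+h^{-1}+|\mathbf m|$ is bounded. Let $X(t)=\|\mathbf m\|_{\mathbb E_t}^p$. With constants that may now depend on the solution,
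\[
\|F(t)\|_{L^p}^p\le C\big(\|\nabla\mathbf m(t)\|_{L^p}^p+\|\nabla h(t)\|_{L^p}^p\big)\le C(1+X(t)).
\]
By \eqref{mr}, $X(t)\le C+C\int_0^tX\,ds$, so $X$ is bounded on $[0,T^*)$. The norms that control the existence time then stay bounded, which contradicts maximality.
\end{proof}

A radial strong solution is a radial weak solution, so Proposition \ref{prop1} applies to it. The next estimate uses the two-point argument of Kruzhkov \cite{Kruzhkov}.

\begin{proposition}\label{prop4}
Let $T<T^*$ and $T\le T_0$. If $h\ge\beta>0$ on $I\times[0,T]$, then $|m|\le C_\beta/L$ on this set, where $C_\beta$ is independent of $L$ and $T$.
\end{proposition}

\begin{proof}
Let $Z(r,t)=-\int_1^r\varrho^km\,d\varrho$, so that $Z_r=-r^km$ vanishes at $r=1$ and $r=3$. Integrating the second equation of \eqref{rad} gives
\[
Z_t-Z_{rr}=(\D m-P)(1,t)+G,
\]
where
\[
G=r^k(S+P)+kr^{k-1}m+k\int_1^r\big(\varrho^{k-2}m-\varrho^{k-1}P\big)\,d\varrho.
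\]
In particular, $Z_t$ and $Z_{rr}$ are continuous. Since $m=-z_r$ and $|z|\le K$, integration by parts bounds both $Z$ and the integral in $G$. Hence there are $D$ and $C_2=C_2(\beta)$ such that
\[
2|Z|\le D,\qquad|G|\le C_2(1+Z_r^2).
\]

Put $\Lambda=3C_2$ and $a=1+\|Z_r(\cdot,0)\|_{L^\infty}\le C/L$. Define
\[
\omega(\xi)=\Lambda^{-1}\log\big(1+\Lambda e^{\Lambda D}a\,\xi\big),
\]
and let $\xi_0$ be given by $\omega(\xi_0)=D$. On $[0,\xi_0]$ we have $\omega'\ge a$ and $\omega''=-\Lambda(\omega')^2$.

Suppose that $Z(x,t)-Z(y,t)-\omega(|x-y|)$ has a positive maximum over $x,y\in\bar I$ with $|x-y|\le\xi_0$ and $0\le t\le T$. At the maximum point, $t>0$ and $0<|x-y|<\xi_0$. Neither $x$ nor $y$ is an endpoint of $I$, because $Z_r=0$ there and moving that point towards the other would increase the function. Hence $|Z_r(x,t)|=|Z_r(y,t)|=\omega'\ge1$ and $Z_{rr}(x,t)-Z_{rr}(y,t)\le2\omega''$. It follows that
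\[
0\le Z_t(x,t)-Z_t(y,t)\le2\omega''+2C_2\big(1+(\omega')^2\big)\le(4C_2-2\Lambda)(\omega')^2<0,
\]
which is impossible. Therefore $|m|\le|Z_r|\le\omega'(0)=e^{\Lambda D}a$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{s4}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $L\le L_1$ and $T''=\min\{T,T_1\}$. Suppose that $T''>4C_1L^2$. By \eqref{low}, Hardy's inequality and \eqref{key},
\[
\frac1{4C_1^2}\log\frac{T''}{4C_1L^2}
\le\int_0^{T''}\Big(\frac1\tau\int_0^\tau\mu\,dt\Big)^2d\tau
\le4\int_0^{T''}\mu^2\,dt\le4K^2.
\]
In all cases, therefore,
\[
T''\le C_0L^2,\qquad C_0:=4C_1\exp(16C_1^2K^2).
\]
Choose $L_0\le L_1$ so that $C_0L_0^2<T_1$. For $L\le L_0$ we then have $T''=T$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem3}, the strong solution is a radial weak solution on $[0,T]$ for every $T<T^*$. Theorem \ref{thm1} gives $T^*\le C_0L^2<T_0$, and Proposition \ref{prop1} gives $h\le K$. If $h$ were bounded away from zero on $I\times[0,T^*)$, Proposition \ref{prop4} would bound $m$ as well, contradicting Lemma \ref{lem3}. Since $h$ is continuous and positive on $\bar I\times[0,T^*)$, we conclude that $\liminf_{t\to T^*}\min h(\cdot,t)=0$.

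For the lower bound on $T^*$, let $t_1<T^*$ be the first time at which $\min h=b$. By Proposition \ref{prop4}, $|m|\le C/L$ on $[0,t_1]$. Hence, at time $t_1$,
\[
|w-w_0|\le\frac{Ct_1}{L^2},\qquad|(z-z_0)_r|\le\frac CL.
\]
Since $h-h_0=(z-z_0)-(w-w_0)$, the oscillation of $h(\cdot,t_1)-h_0$ on any interval $I'\subset I$ of length $\sqrt{t_1}$ is at most $C(\sqrt{t_1}/L+t_1/L^2)$. The mass equation gives
\[
\Big|\int_{I'}\big(h(\cdot,t_1)-h_0\big)\,r^kdr\Big|\le\frac{Ct_1}{L}.
\]
Combining the two estimates,
\[
b\le\|h(\cdot,t_1)-h_0\|_{L^\infty}\le C\Big(\frac{\sqrt{t_1}}L+\frac{t_1}{L^2}\Big).
\]
Thus $T^*>t_1\ge c_0L^2$ for some $c_0>0$ independent of $L$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BP} C. Bernardi and O. Pironneau, On the shallow water equations at low Reynolds number, \emph{Comm. Partial Differential Equations} 16 (1991), 59--104.

\bibitem{Bresch} D. Bresch, Shallow-water equations and related topics, in \emph{Handbook of Differential Equations: Evolutionary Equations}, Vol.~V, Elsevier, 2009, 1--104.

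\bibitem{BD} D. Bresch and B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, \emph{Comm. Math. Phys.} 238 (2003), 211--223.

\bibitem{CDNP} P. Constantin, T. D. Drivas, H. Q. Nguyen and F. Pasqualotto, Compressible fluids and active potentials, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020), 145--180.

\bibitem{Gent} P. R. Gent, The energetically consistent shallow-water equations, \emph{J. Atmos. Sci.} 50 (1993), 1323--1325.

\bibitem{GRT} A. D. Gilbert, X. Riedinger and J. Thuburn, On the form of the viscous term for two dimensional Navier--Stokes flows, \emph{Quart. J. Mech. Appl. Math.} 67 (2014), 205--228.

\bibitem{Haspot} B. Haspot, Existence of global strong solution for the compressible Navier--Stokes equations with degenerate viscosity coefficients in 1D, \emph{Math. Nachr.} 291 (2018), 2188--2203.

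\bibitem{HS} D. Hoff and J. Smoller, Non-formation of vacuum states for compressible Navier--Stokes equations, \emph{Comm. Math. Phys.} 216 (2001), 255--276.

\bibitem{HLM} X. Huang, M. Lei and W. Meng, Global existence and large-time behavior of classical axisymmetric solutions to the two-dimensional viscous Saint-Venant equations and related models, arXiv:2611.29974.

\bibitem{HMZ1} X. Huang, W. Meng and X. Zhang, On global classical and weak solutions with arbitrary large initial data to the multi-dimensional viscous Saint-Venant system and compressible Navier--Stokes equations subject to the BD entropy condition under spherical symmetry, arXiv:2512.15029.

\bibitem{HMZ2} X. Huang, W. Meng and X. Zhang, Global regularity of the multi-dimensional compressible Navier--Stokes--Korteweg system with large initial data, arXiv:2602.00455.

\bibitem{Jungel} A. J\"ungel, Global weak solutions to compressible Navier--Stokes equations for quantum fluids, \emph{SIAM J. Math. Anal.} 42 (2010), 1025--1045.

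\bibitem{Kanel} Ya. I. Kanel', On a model system of equations of one-dimensional gas motion, \emph{Differ. Uravn.} 4 (1968), 721--734.

\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, \emph{J. Appl. Math. Mech.} 41 (1977), 273--282.

\bibitem{Kruzhkov} S. N. Kruzhkov, Nonlinear parabolic equations with two independent variables, \emph{Trudy Moskov. Mat. Obshch.} 16 (1967), 329--346.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LX} J. Li and Z. Xin, Global existence of weak solutions to the barotropic compressible Navier--Stokes flows with degenerate viscosities, arXiv:1504.06826.

\bibitem{Li} K. Li, Global strong solutions and large-time behavior for radial compressible Navier--Stokes flow with density-dependent viscosities on a disk and in the plane, arXiv:2611.27108.

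\bibitem{Orenga} P. Orenga, Un th\'eor\`eme d'existence de solutions d'un probl\`eme de shallow water, \emph{Arch. Rational Mech. Anal.} 130 (1995), 183--204.

\bibitem{VY} A. F. Vasseur and C. Yu, Existence of global weak solutions for 3D degenerate compressible Navier--Stokes equations, \emph{Invent. Math.} 206 (2016), 935--974.

\bibitem{Xin} Z. Xin, Blowup of smooth solutions to the compressible Navier--Stokes equation with compact density, \emph{Comm. Pure Appl. Math.} 51 (1998), 229--240.

\bibitem{ZXQ} X. Zhang, J. Xia and X. Qian, Penalty-scaling effects in nonsymmetric interior-penalty DG discretizations of viscous rotating shallow-water equations, arXiv:2607.15643.

\bibitem{Cav} A sharp viscosity threshold for three-dimensional radial compressible flow with $H^3$ data, arXiv:2612.27118.

\end{thebibliography}
\end{document}
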